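\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}

\begin{document}
\title{\bf The exit distribution for iterated Brownian motion in rough cones and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Ba\~nuelos and DeBlassie found the leading term in the density of the size of the exit place of iterated Brownian motion from a smooth cone. We remove all boundary regularity, include the direction of exit, and give a complete expansion which converges for large radii. We then obtain exact asymptotics in asymptotically conical domains, and two-sided estimates in terms of harmonic measure in arbitrary open sets. In dimensions three and higher, and in simply connected plane domains, the rates found for cones hold if and only if harmonic measure decays like a power.}
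\end{abstract}

\section{Introduction}

Iterated Brownian motion (IBM) is obtained by feeding one Brownian path into the time variable of another. The inner path changes sign, so the outer one has to be defined on the whole line. Following Burdzy (1993), take Brownian motions $X^+$ and $X^-$ in $\bb R^n$, $n\ge2$, starting from $z$, and a real Brownian motion $Y$ starting from $0$, all three independent. Put
\[
Z_t=\begin{cases}X^+(Y_t),&Y_t\ge0,\\ X^-(-Y_t),&Y_t<0.\end{cases}
\]
Burdzy and Khoshnevisan (1998) related this process to diffusion in a crack, and its exit \emph{time} from various domains was studied by DeBlassie (2004) and Nane (2006, 2007). Our subject is the exit \emph{place}, which we denote by $Z_\tau$. Everywhere else, $\tau$ is the exit time of an ordinary Brownian motion $B$ from the same set, and
\[
R=|B_\tau|,\qquad \omega(r)=P_z(R>r).
\]
We write $f\sim g$ if $f/g\to1$ at infinity, and $f\approx g$ if $f/g$ stays between two positive constants for large arguments.

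Let $D\subset S^{n-1}$ be open and connected, and let $C=\{r\theta\colon r>0,\ \theta\in D\}$. Whatever $\partial D$ may be, the Dirichlet Laplacian on $D$ has eigenvalues $\lambda_1<\lambda_2\le\cdots$ and orthonormal eigenfunctions $m_j$, with $m_1>0$. We assume only that $\lambda_1>0$; otherwise the complement of $C$ is polar and there is no exit. Set
\[
\nu=\frac n2-1,\qquad \alpha_j=\sqrt{\lambda_j+\nu^2},\qquad p_j=\alpha_j-\nu,\qquad b_j=\int_Dm_j,
\]
and
\[
\ell_p(r)=\begin{cases}r^{-2p},&0<p<2,\\ r^{-4}\ln r,&p=2,\\ r^{-p-2},&p>2.\end{cases}
\]
The main theorem of Ba\~nuelos and DeBlassie (2006) says that if $\partial D$ is $C^{2,\alpha}$, then the density of $|Z_\tau|$ is asymptotic to an explicit multiple of $r^{-1}\ell_{p_1}(r)$. To our knowledge it is still the best result on the exit place. Smoothness enters both its proof and its constant, through the normal derivatives of the $m_j$.

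We replace these derivatives by measures. If $\Theta$ is Brownian motion on the sphere and $S$ is its exit time from $D$, let
\[
\sigma_j(d\eta)=\frac{\lambda_j}2\int_Dm_j(\theta)P_\theta(\Theta_S\in d\eta)\,d\theta .
\]
This is a finite signed measure on $\partial D$ of total mass $\lambda_jb_j/2$. Norms of measures are total variation norms. For $z=\theta\in D$ and $r>1$, define
\begin{align}
M(s)&=E_z[(2\tau)^s],\qquad 0<\Re s<p_1/2,\nonumber\\
H(s,r)&=\sum_{j\ge1}\sum_{k\ge0}\frac{\Gamma(\alpha_j+s+k)\,(s)_k}{\Gamma(\alpha_j+1+k)\,k!}\,r^{-1-p_j-2s-2k}\,m_j(\theta)\,\sigma_j,\label{H}
\end{align}
where $(s)_k=s(s+1)\cdots(s+k-1)$. Let $Q$ consist of the positive integers and the numbers $p_j/2+l$, $j\ge1$, $l\ge0$.

\begin{thm}\label{cone}
Let $C$ be any cone as above and $z=\rho\theta\in C$. There are measures $\mu_r$ on $\partial D$, continuous in $r>\rho$, such that
\[
P_z(|Z_\tau|\in dr,\ Z_\tau/|Z_\tau|\in d\eta)=\mu_r(d\eta)\,dr,\qquad r>\rho .
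\]
a) As $r\to\infty$, $\ r\mu_r/\ell_{p_1}(r)\to A(z)\sigma_1$ in total variation, where
\[
A(z)=\begin{cases}
\dfrac{\pi p_1}{\sin(\pi p_1/2)}\,\dfrac{\Gamma(\frac{p_1+n}2)\Gamma(\frac{3p_1+n}2-1)}{\Gamma(p_1+\frac n2)^2}\,b_1\rho^{2p_1}m_1(\theta)^2,&p_1<2,\\[10pt]
\dfrac8{n+2}\,b_1\rho^4m_1(\theta)^2,&p_1=2,\\[8pt]
4\rho^{p_1}m_1(\theta)E_z\tau,&p_1>2.
\end{cases}
\]
b) Let $\rho=1$. Then $M$ extends meromorphically to $\Re s>0$, with at most simple poles at the points $p_j/2+l$. For $q\in Q$ put
\[
U_q(r)=-\operatorname*{Res}_{s=q}\ \frac{2\pi}{\sin\pi s}M(s)H(s,r).
\]
There are numbers $c_N\in[N,N+1]$ and $K=K(D)$ such that for all $N\ge1$ and $r\ge2$,
\begin{equation}\label{rem}
\Big\|\mu_r-\sum_{q\in Q,\ q<c_N}U_q(r)\Big\|\le KN^K\,r^{-1-p_1}(r-1)^{-2N}.
\end{equation}
In particular, these partial sums converge to $\mu_r$ for every $r>2$.
\end{thm}

\begin{rk}
By scaling, b) covers every $\rho$. The terms are written out in \eqref{Uq}. They involve the powers $r^{-1-p_j-2q-2k}$, and a factor $\ln r$ appears only when $q$ is both an integer and a pole of $M$.

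For smooth $D$, Green's formula shows that $2\sigma_1$ is the inward normal derivative of $m_1$ times surface measure on $\partial D$. Taking total masses in a) then gives the theorem of Ba\~nuelos and DeBlassie. In comparing with its arXiv version, read $\int_{\partial D}m_1$ as $b_1$, $(1+w)^2$ as $(1+w)^{-2}$, and $\sin\varphi\,d\mu$ as surface measure on $\partial D$.
\end{rk}

Exact asymptotics do not require an exact cone. Write $\tau_U=\inf\{t\ge0\colon B_t\notin U\}$. We call a domain $\Omega$ \emph{asymptotically conical} if there are open sets $D_1\supset D_2\supset\cdots$ in $S^{n-1}$, not necessarily connected, generating cones $C_k$, such that
\[
\lambda:=\lim_k\lambda_1(D_k)\in(0,\infty)
\]
and, for Brownian motion started uniformly on $S^{n-1}$,
\begin{equation}\label{AC}
\tau_{\Omega/r}\to\zeta:=\lim_k\tau_{C_k}\quad\text{in probability as } r\to\infty .
\end{equation}
No rate is assumed. A domain which agrees with a cone as above outside a ball is an example. So is every domain starlike about $0$ whose sections $D_r=\{\theta\colon r\theta\in\Omega\}$ satisfy $0<\lim_r\lambda_1(D_r)<\infty$. Indeed, within $\{1/a<|x|<a\}$ the set $\Omega/r$ lies between the cones over $D_{ra}$ and $D_{r/a}$, and this gives \eqref{AC}.

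For an asymptotically conical domain, set $\alpha=\sqrt{\lambda+\nu^2}$, $p=\alpha-\nu$, $\beta=\min(p,2)$, and
\[
\chi(r)=\begin{cases}
\dfrac{\pi p}{\sin(\pi p/2)}\,\dfrac{\Gamma(\alpha+\frac p2)\Gamma(\alpha-\frac p2)}{\Gamma(\alpha)^2}\,\omega(r),&p<2,\\[10pt]
4\alpha\,r^{-2}E_z(\tau\wedge r^2),&p\ge2.
\end{cases}
\]

\begin{thm}\label{asym}
Let $\Omega$ be asymptotically conical and $z\in\Omega$. Then $\omega$ is regularly varying with index $-p$, and as $r\to\infty$,
\begin{equation}\label{TV}
\sup_{A\subset\{|y|>r\}}\big|P_z(Z_\tau\in A)-E_z[\chi(R);B_\tau\in A]\big|=o(\chi(r)\omega(r)),
\end{equation}
the supremum being over Borel sets. In particular,
\begin{equation}\label{tail}
P_z(|Z_\tau|>r)\sim\frac p{p+\beta}\,\chi(r)\,\omega(r).
\end{equation}
\end{thm}

Formula \eqref{tail} sees the geometry of $\Omega$ only through Brownian quantities. One might hope that it holds whenever $\omega$ is regularly varying with index $-p$, taking $\alpha=p+\nu$. This is false.

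\begin{prop}\label{spiral}
There is a simply connected plane domain in which $r^{p}\omega(r)$ has a positive finite limit, with $p=4\pi$, but \eqref{tail} fails.
\end{prop}

Up to constants, on the other hand, no geometric hypothesis is needed. Take $z=0$, and let
\[
B^*=\max_{t\le\tau}|B_t|,\qquad \psi(r)=E\min(R/r,1)^2,\qquad \psi^*(r)=E\min(B^*/r,1)^2 .
\]
An \emph{$L$-doubling weight} is a Borel function $\Phi\colon(0,\infty)\to(0,\infty)$ with $\Phi(s)\le L\Phi(r)$ whenever $\frac12\le s/r\le2$. It need not be monotone.

\begin{thm}\label{gen}
Let $\Omega\ni0$ be any open set with $\tau<\infty$ a.s., and let $\Phi$ be an $L$-doubling weight. Below, $\asymp$ denotes two-sided bounds with constants depending only on $n$ and $L$.

a) If $n\ge3$, or if $n=2$ and $\Omega$ is simply connected, then
\[
E\,\Phi(|Z_\tau|)\asymp E[\Phi(R)\psi(R)].
\]

b) If $n=2$, then always $E\,\Phi(|Z_\tau|)\asymp E[\Phi(R)\psi^*(B^*)]$.
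\end{thm}

\begin{cor}\label{cor}
Let $\Omega$ be as in Theorem \ref{gen} a).

a) For each $p>0$,
\[
P(|Z_\tau|>r)\approx\ell_p(r)\quad\text{if and only if}\quad\omega(r)\approx r^{-p}.
\]

b) If $R'$ is an independent copy of $R$, then, with constants depending only on $n$ and $q$,
\[
E|Z_\tau|^q\asymp\begin{cases}E\min(R,R')^q,&0<q<4,\\ ER^2\cdot ER^{q-2},&q\ge4.\end{cases}
\]

c) If $h=\sup\{q\ge0\colon ER^q<\infty\}$, then
\[
\sup\{q\ge0\colon E|Z_\tau|^q<\infty\}=h+\min(h,2).
\]
\end{cor}

Part b) is a counterpart for IBM of the moment inequalities of Burkholder (1977). As in his work, recurrence makes the plane special: outside a disc, $R$ is bounded while $B^*$ has no finite moment of positive order. For plane sets which are not simply connected we prove only Theorem \ref{gen} b), and we do not claim the corollary.

Our starting point, the identity \eqref{basic} below, comes from Ba\~nuelos and DeBlassie (2006). The expansion of $P_z(\tau>t)$ in a cone goes back to DeBlassie (1987) and Ba\~nuelos and Smits (1997). Palmowski and Wang (2016) used the skew product to find the tail of the exit time without boundary regularity, and we use it in the same way for the exit place. The proof of Theorem \ref{asym} adapts the Poincar\'e--Perron argument for difference equations. That of Theorem \ref{gen} uses an absorption step in the spirit of the good-$\lambda$ method of Burkholder and Gundy (1970) and, in the plane, the lifetime bound of Cranston and McConnell (1983).

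Section 2 collects facts about Bessel processes and hitting probabilities. Theorem \ref{cone} is proved in Section 3, Theorem \ref{asym} and Proposition \ref{spiral} in Section 4, and Theorem \ref{gen} and its corollary in Section 5.

\section{Auxiliary Results}

The letter $K$ stands for a positive constant which may differ at each occurrence, and $T_r$ is the hitting time of $\{|x|=r\}$ by $B$.

Let $\tau^\pm$ be the exit times of $X^\pm$ from an open set in which $\tau<\infty$ a.s. The process $Z$ exits when $Y$ leaves $(-\tau^-,\tau^+)$. Given $X^\pm$, this happens at $\tau^+$ with probability $\tau^-/(\tau^++\tau^-)$. By symmetry,
\begin{equation}\label{basic}
P_z(Z_\tau\in A)=2E_z[\phi(\sqrt\tau\,);B_\tau\in A],\qquad \phi(r):=E_z\frac\tau{\tau+r^2}.
\end{equation}
Since $\phi(r)$ decreases and $r^2\phi(r)$ increases,
\begin{equation}\label{phi}
\phi(\sqrt t\,)\le(1+r^2/t)\,\phi(r),\qquad r,t>0 .
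\end{equation}

Suppose $|B_0|=1$. The skew product reads $B_t=|B_t|\Theta(J_t)$, where $J_t=\int_0^t|B_s|^{-2}ds$ and $\Theta$ is a spherical Brownian motion independent of $|B|$. For $\lambda>0$, $\alpha=\sqrt{\lambda+\nu^2}$ and $p=\alpha-\nu$, put
\[
k_\alpha(t,r)=r^{\nu-1}t^{-1}e^{-(1+r^2)/2t}I_\alpha(r/t),
\]
where $I_\alpha$ is the modified Bessel function. Then
\begin{equation}\label{yor}
E[e^{-\lambda J_t/2};|B_t|\in dr]=r^2k_\alpha(t,r)\,dr,\qquad Ee^{-\lambda J(T_a)/2}=a^{-p}\quad(a>1).
\end{equation}
The first formula is in Yor (1980). The second follows by stopping the local martingale $|B_t|^pe^{-\lambda J_t/2}$. Let $V$ be a random variable such that $1/(2V)$ has density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$. Thus
\begin{equation}\label{V}
EV^s=2^{-s}\Gamma(\alpha-s)/\Gamma(\alpha),\qquad s<\alpha .
\end{equation}

\begin{lem}\label{bes}
a) For $r>1$ and $\Re s\ge0$,
\[
\int_0^\infty(2t)^{-s}k_\alpha(t,r)\,dt=\sum_{k\ge0}\frac{\Gamma(\alpha+s+k)\,(s)_k}{\Gamma(\alpha+1+k)\,k!}\,r^{-1-p-2s-2k}.
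\]
In particular, $\int_0^\infty k_\alpha(t,r)\,dt=\alpha^{-1}r^{-1-p}$.

b) We have
\[
Ee^{-\lambda J_t/2}=\sum_{l\ge0}d_l(p)(2t)^{-p/2-l},\qquad d_l(p)=\frac{(-1)^l\,\Gamma(\frac{p+n}2)\,(\frac p2)_l}{l!\,\Gamma(p+\frac n2+l)}.
\]

c) Under the probability $\alpha r^{1+p}k_\alpha(t,r)\,dt$, the law of $t/r^2$ tends to that of $V$ in total variation as $r\to\infty$.
\end{lem}

\begin{proof}
a) Put $a=\alpha+s$, substitute $u=1/2t$, and integrate the series of $I_\alpha$ term by term. The integral becomes
\[
r^{\nu-1}\frac{\Gamma(a)}{\Gamma(\alpha+1)}\frac{r^\alpha}{(1+r^2)^a}\,{}_2F_1\Big(\frac a2,\frac{a+1}2;\alpha+1;\frac{4r^2}{(1+r^2)^2}\Big).
\]
By the quadratic transformation 15.3.26 of Abramowitz and Stegun (1972), the last factor equals $(1+r^{-2})^a\,{}_2F_1(a,s;\alpha+1;r^{-2})$. This gives a).

b) Integrating \eqref{yor} in $r$ term by term gives, with $x=1/2t$,
\[
\frac{\Gamma(\frac{p+n}2)}{\Gamma(p+\frac n2)}\,x^{p/2}e^{-x}\,{}_1F_1\Big(\frac{p+n}2;p+\frac n2;x\Big).
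\]
Now apply Kummer's identity $e^{-x}{}_1F_1(a;b;x)={}_1F_1(b-a;b;-x)$.

c) The density of $r^2/2t$ is $\alpha r^\alpha x^{-1}e^{-x(1+r^{-2})}I_\alpha(2x/r)$, which tends to $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$. Use Scheff\'e's lemma.
\end{proof}

The next lemma is needed only in Section 5. Capacities are those of the form $\frac12\int|\nabla f|^2$. For the standard facts on equilibrium measures used here, see Port and Stone (1978) and Fukushima, Oshima and Takeda (1994).

\begin{lem}\label{hit}
Let $F\subset\{r\le|y|\le2r\}$ be compact, with hitting time $T_F$. Let $U=\{r/4<|y|<4r\}$ and $\gamma=r^{2-n}\operatorname{cap}(F,U)$. Then, with $K=K(n)$, we have $\gamma\le K$ and:

a) $P_x(T_F<\tau_U,\ T_F\le Kr^2)\ge\gamma/K$ for $|x|=r/2$.

b) $E_x[1+r^2/T_F;\ T_F\le16r^2]\le K\gamma$ for $|x|=r/2$. If $n\ge3$, the event may be replaced by $\{T_F<\infty\}$.

c) $P_x(T_F\le|x|^2)\le K\gamma$ for $|x|\ge4r$.
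\end{lem}

\begin{proof}
Take $r=1$. Monotonicity of capacity gives $\gamma\le K$. Let $e$ be the equilibrium measure of $F$ in $U$, which has mass $\gamma$, and let $G_U$ and $p_U$ be the Green function and heat kernel of $U$. For $|x|=1/2$ and $t\ge1$,
\begin{gather*}
P_x(T_F<\tau_U)=\int G_U(x,y)\,e(dy)\ge\gamma/K,\\
P_x(t<T_F<\tau_U)\le\int_t^\infty\!\!\int p_U(s,x,y)\,e(dy)\,ds\le K\gamma\exp(-t/K).
\end{gather*}
A large $t$ gives a).

Let $0<\delta\le1$, allowing $\delta=0$ if $n\ge3$. Then
\[
E_x[\exp(-\delta T_F);T_F<\infty]=\int G^\delta(x,y)\,e^\delta(dy),
\]
where $G^\delta$ is the resolvent kernel of $\bb R^n$ and the mass of $e^\delta$ is the $\delta$-capacity of $F$. Testing with the equilibrium potential of $F$ in $U$, and using Poincar\'e's inequality in $U$, shows that this mass is at most $K\gamma$. Moreover, $G^\delta(x,\cdot)\le K$ on $F$ in each of the following cases:
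\[
|x|\ge4,\ \delta=|x|^{-2};\qquad |x|=\tfrac34,\ \delta=1;\qquad |x|=\tfrac34,\ \delta=0,\ n\ge3 .
\]
The first case gives c). The other two give b), by the strong Markov property at $T_{3/4}\le T_F$, since $E_x(1/T_{3/4})\le K$ for $|x|=1/2$.
\end{proof}

\section{Proof of Theorem \ref{cone}}

By scaling we take $\rho=1$. Constants depend only on $D$.

The Dirichlet heat kernel of $D$ is dominated by the heat kernel of the sphere, which is at most $K(1+s^{-(n-1)/2})$ at time $s$. Hence it has an eigenfunction expansion which converges uniformly for $s$ bounded away from $0$ (Davies (1989), Section 2.1). Evaluating it on the diagonal, and taking its trace, gives
\begin{equation}\label{weyl}
\|m_j\|_\infty+\|\sigma_j\|\le K(1+\alpha_j)^K,\qquad \#\{j\colon\alpha_j\le x\}\le K(1+x)^{n-1}.
\end{equation}
For every fixed $m\ge0$ it follows that
\begin{equation}\label{sumI}
\sum_j(1+\alpha_j)^mI_{\alpha_j}(x)\le Kx^{\alpha_1}(1+x)^Ke^x,\qquad x>0 .
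\end{equation}
To see this, use $I_\alpha(x)\le(x/2)^\alpha e^x/\Gamma(\alpha+1)$. This settles the case $x\le1$. When $x>1$, it gives $I_\alpha(x)\le4^{-\alpha}e^x$ for $\alpha>2ex$. The remaining terms are polynomially many, and $I_\alpha(x)\le e^x$ for each of them.

\begin{lem}\label{joint}
We have
\[
P_z(\tau\in dt,\ R\in dr,\ B_\tau/R\in d\eta)=\sum_jk_{\alpha_j}(t,r)\,m_j(\theta)\,\sigma_j(d\eta)\,dt\,dr .
\]
\end{lem}

\begin{proof}
Fix a Borel set $A\subset\partial D$. By the Markov property,
\[
P_\theta(S>s,\ \Theta_S\in A)=\sum_je^{-\lambda_js/2}m_j(\theta)\int_Dm_j(\eta)P_\eta(\Theta_S\in A)\,d\eta .
\]
So on $\{\Theta_S\in A\}$ the time $S$ has density $f(s)=\sum_je^{-\lambda_js/2}m_j(\theta)\sigma_j(A)$. Now $J_\tau=S$, and $\Theta$ is independent of $|B|$. Hence for bounded $F$ with compact support in $(0,\infty)^2$,
\[
E_z[F(\tau,R);\Theta_S\in A]=E\int_0^\infty F(t,|B_t|)f(J_t)|B_t|^{-2}dt .
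\]
Insert the series and apply \eqref{yor}. The interchange is justified by \eqref{weyl} and \eqref{sumI}.
\end{proof}

By \eqref{basic}, we may therefore take
\begin{equation}\label{mur}
\mu_r=2\int_0^\infty\phi(\sqrt t\,)\sum_jk_{\alpha_j}(t,r)\,m_j(\theta)\,\sigma_j\,dt .
\end{equation}
By \eqref{sumI} this converges in norm and is continuous for $r>1$. Lemma \ref{bes} a) shows that replacing $2\phi(\sqrt t\,)$ by $(2t)^{-s}$ in \eqref{mur} produces $H(s,r)$. The coefficients in \eqref{H} grow at most polynomially in $j$ and $k$, locally uniformly in $s$, so that series converges absolutely and is holomorphic in $\Re s>0$.

\begin{lem}\label{MH}
The function $M$ has the continuation stated in Theorem \ref{cone} b). If $c=\Re s\ge1$ is at distance at least $d\in(0,1]$ from $Q$, and $r\ge2$, then
\[
|M(s)|\le\frac{K|s|c^K}{d\,\Gamma(c)},\qquad \|H(s,r)\|\le Kc^K\,\Gamma(c)\,r^{-1-p_1}(r-1)^{-2c}.
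\]
\end{lem}

\begin{proof}
Put $q_{jl}=p_j/2+l$ and $a_{jl}=b_jm_j(\theta)d_l(p_j)$. Log-convexity of $\Gamma$ gives $l!\,\Gamma(p_j+l+1)\ge\Gamma(q_{jl}+1)^2$. With \eqref{weyl}, this yields
\[
|a_{jl}|\le K(1+q_{jl})^K/\Gamma(q_{jl}+1).
\]
At most $K(1+x)^n$ of the $q_{jl}$ lie below $x$. Hence
\begin{equation}\label{maj}
\sum_{j,l}|a_{jl}|x^{q_{jl}}\le Kx^Ke^x,\qquad x\ge1 .
\end{equation}
Since $P_z(\tau>t)=P(S>J_t)=\sum_jb_jm_j(\theta)Ee^{-\lambda_jJ_t/2}$, Lemma \ref{bes} b) gives $P_z(2\tau>v)=\sum a_{jl}v^{-q_{jl}}$. So for any $x\ge1$,
\begin{equation}\label{Mcont}
M(s)=s\int_0^{1/x}v^{s-1}P_z(2\tau>v)\,dv+s\sum_{j,l}a_{jl}\frac{x^{q_{jl}-s}}{q_{jl}-s}.
\end{equation}
This is the continuation. Taking $x=c$ and using \eqref{maj} and Stirling's formula proves the bound on $M$.

By \eqref{weyl} and \eqref{sumI}, with $u=1/2t$,
\[
\|H(s,r)\|\le Kr^{\nu-1}\int_0^\infty u^{c-1}(2ru)^{\alpha_1}(1+2ru)^Ke^{-(r-1)^2u}\,du .
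\]
Substitute $v=(r-1)^2u$ and note that $2ru\le8v/r$ for $r\ge2$. The bound on $H$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Fix $0<c_0<\min(1,p_1/2)$. For $t,v>0$ we have the Mellin--Barnes formula
\[
\frac v{t+v}=\frac1{2\pi i}\int_{\Re s=c_0}\frac\pi{\sin\pi s}\Big(\frac vt\Big)^s ds .
\]
Insert it in the definition of $\phi$. Then \eqref{mur} and Fubini's theorem give
\[
\mu_r=\frac1{2\pi i}\int_{\Re s=c_0}\frac{2\pi}{\sin\pi s}M(s)H(s,r)\,ds .
\]
By \eqref{weyl} we can choose $c_N\in[N,N+1]$ at distance at least $N^{-n}/K$ from $Q$. In a vertical strip, $H$ is bounded and $M(s)=O(|s|)$ as $|\Im s|\to\infty$, by \eqref{Mcont}. So we may move the contour to $\Re s=c_N$, collecting the terms $U_q(r)$ with $q<c_N$. On the new line, $|\sin\pi s|\ge N^{-n}e^{\pi|\Im s|}/K$. The two factors $\Gamma(c_N)$ in Lemma \ref{MH} cancel, and \eqref{rem} follows. This proves b).

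Let $a(q)$ be the sum of the $a_{jl}$ with $q_{jl}=q$. By \eqref{Mcont}, $M$ has residue $-qa(q)$ at $q$. Write $M_0(q)$ for the constant term of its Laurent series there. Then
\begin{equation}\label{Uq}
U_q(r)=\begin{cases}\dfrac{2\pi q\,a(q)}{\sin\pi q}\,H(q,r),&q\notin\bb N,\\[8pt]
2(-1)^{q+1}\big[M_0(q)H(q,r)-q\,a(q)\,\partial_sH(q,r)\big],&q\in\bb N.\end{cases}
\end{equation}
Because $\lambda_1$ is simple, the term $j=1$, $k=0$ dominates in \eqref{H} and in its $s$-derivative as $r\to\infty$. In particular $\|U_q(r)\|=O(r^{-1-p_1-2q}\ln r)$. By \eqref{rem} with $N=2$, the leading term of $\mu_r$ comes from the smallest element of $Q$.

If $p_1<2$, this element is $p_1/2$, and
\[
a(p_1/2)=b_1m_1(\theta)\,\Gamma\big(\tfrac{p_1+n}2\big)\big/\Gamma\big(p_1+\tfrac n2\big).
\]
If $p_1=2$, it is $1$, with $a(1)=2b_1m_1(\theta)/(n+2)$, and $\partial_s$ contributes the factor $-2\ln r$. If $p_1>2$, it is $1$, with $a(1)=0$ and $M_0(1)=2E_z\tau$. Substituting in \eqref{Uq} gives the three values of $A(z)$.
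\end{proof}

\section{Proof of Theorem \ref{asym} and Proposition \ref{spiral}}

Here constants may depend on $\Omega$ and $z$. We use the standard theorems of Karamata and Potter, and the uniform convergence theorem, from Chapter 1 of Bingham, Goldie and Teugels (1987).

For $2^j>|z|$, let $\cE_j=\{T_{2^j}<\tau\}$, and let $u_j$ be the density on $S^{n-1}$ of $2^{-j}B(T_{2^j})$ on this event. Thus $\|u_j\|_1=P_z(\cE_j)$. We write $P_u$ for Brownian motion started on $S^{n-1}$ with density $u$. Note that $J_\zeta=S$, where $S$ is now the decreasing limit of the exit times $S_k$ of $\Theta$ from $D_k$.

\begin{lem}\label{PP}
We have $P_z(\cE_j)^{1/j}\to2^{-p}$; in particular, $\tau<\infty$ a.s. The densities $u_j/\|u_j\|_1$ are relatively compact in $L^2(S^{n-1})$, and every limit point $u$ satisfies
\begin{equation}\label{qs}
P_u(S>s,\ \Theta_s\in d\eta)=e^{-\lambda s/2}u(\eta)\,d\eta,\qquad s>0 .
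\end{equation}
\end{lem}

\begin{proof}
For an open set $U$, let $\cT_U$ be the operator on $L^2(S^{n-1})$ which sends an initial density to the density of $B(T_2)/2$ on $\{T_2<\tau_U\}$. Put $\cT_j=\cT_{2^{-j}\Omega}$, so that $u_{j+1}=\cT_ju_j$. All these operators have nonnegative kernels, dominated by the Poisson kernel and so uniformly bounded. Define $\cT$ in the same way, with $\zeta$ in place of $\tau_U$.

Since $J(T_2)$ has a continuous law and is independent of $S$, we have $\zeta\ne T_2$ a.s. By \eqref{AC}, the kernels of $\cT_j$ and of $\cT_{C_k}$ converge to that of $\cT$ in $L^1$. Being bounded, they converge in $L^2$, so the operators converge in norm.

By \eqref{yor}, $\cT_{C_k}$ multiplies the $i$th eigenfunction of $D_k$ by $2^{-p_i(D_k)}$, and it annihilates functions which vanish on $D_k$. Therefore $\cT$ is compact, self-adjoint and nonnegative, with norm $\kappa=2^{-p}$. Let $\Pi$ be the projection on its top eigenspace, and let $\kappa'<\kappa$ be its norm on the orthogonal complement. Put $\vp_j=\|\cT_j-\cT\|$, and fix a large $j_0$ with $4\vp_j<\kappa-\kappa'$ for $j\ge j_0$.

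For any solution of $v_{j+1}=\cT_jv_j$, the numbers $x_j=\|\Pi v_j\|_2$ and $y_j=\|v_j-\Pi v_j\|_2$ satisfy
\[
|x_{j+1}-\kappa x_j|\le\vp_j(x_j+y_j),\qquad y_{j+1}\le\kappa'y_j+\vp_j(x_j+y_j).
\]
This leaves two possibilities.
\begin{enumerate}
\item[(i)] We have $y_j<x_j$ for some $j\ge j_0$. Then this inequality persists, and
\[
\frac{y_{j+1}}{x_{j+1}}\le\frac{\kappa'y_j/x_j+2\vp_j}{\kappa-2\vp_j}.
\]
Hence $y_j/x_j\to0$ and $\|v_{j+1}\|_2/\|v_j\|_2\to\kappa$.
\item[(ii)] We have $x_j\le y_j$ for all $j\ge j_0$. Then $\limsup\|v_j\|_2^{1/j}\le\kappa'$.
\end{enumerate}

We show that $(u_j)$ is of type (i). Since $\cT$ has a nonnegative kernel, it has a top eigenfunction $v\ge0$, and $\cT_{j_0}v$ satisfies $y<x$. Only the values of $v$ on $S^{n-1}\cap2^{-j_0}\Omega$ affect $\cT_{j_0}v$. So for a large compact subset $F$ of that set, the solution with $v_{j_0}=v1_F$ is of type (i). As $\Omega$ is connected, Harnack's inequality gives, for large $j$,
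\[
\|v_{j+1}\|_2\le K\|v_j\|_1=K\int_Fv(\theta)P_{2^{j_0}\theta}(\cE_j)\,d\theta\le KP_z(\cE_j)\le K\|u_j\|_2 .
\]
This excludes (ii) for $(u_j)$.

It follows that $\|u_j\|_2\le K\|u_{j+1}\|_2\le K\|u_j\|_1$ for large $j$, which gives the first assertion. The normalized densities are bounded in $L^2$ and approach the finite-dimensional range of $\Pi$. So they are relatively compact, and each limit point satisfies $\cT u=\kappa u$.

Finally, the Dirichlet semigroup of $D_k$ at time $s$ is $g_s(\cT_{C_k})$, where $g_s$ is the continuous function on $[0,1]$ given by $g_s(2^{-x})=e^{-sx(x+n-2)/2}$ and $g_s(0)=0$. Hence the density of $\Theta_s$ on $\{S_k>s\}$ under $P_u$ tends to $g_s(\cT)u=e^{-\lambda s/2}u$. The intersection of the events $\{S_k>s\}$ lies between $\{S>s\}$ and $\{S\ge s\}$. As $s$ is arbitrary, $S$ is exponential and \eqref{qs} holds.
\end{proof}

For such $u$, \eqref{qs}, \eqref{yor} and the argument of Lemma \ref{joint} give
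\begin{align}
P_u(\zeta>t,\ |B_t|\in ds,\ B_t/|B_t|\in d\eta)&=s^2k_\alpha(t,s)u(\eta)\,ds\,d\eta,\label{occ}\\
P_u(\zeta\in dt,\ |B_\zeta|\in ds)&=\tfrac\lambda2k_\alpha(t,s)\,dt\,ds .\label{lim}
\end{align}
Put $c_*=\lambda/(2\alpha p)=(\alpha-p/2)/\alpha$. By Lemma \ref{bes} and \eqref{V},
\begin{equation}\label{limtail}
P_u(|B_\zeta|>s)=c_*s^{-p}\quad(s\ge1),\qquad P_u(\zeta>t)\sim c_*E[V^{p/2}]\,t^{-p/2}.
\end{equation}

\begin{lem}\label{RV}
a) $\omega$ is regularly varying with index $-p$, and $\omega(2^j)\sim c_*P_z(\cE_j)$.

b) $P_z(\tau>r^2)\sim E[V^{p/2}]\,\omega(r)$.

c) For every bounded Lipschitz function $g$ on $[0,\infty)$,
\[
\sup_{A\subset\{|y|>r\}}\big|E_z[g(\tau/R^2)-Eg(V);B_\tau\in A]\big|=o(\omega(r)).
\]
\end{lem}

\begin{proof}
Let $\tau_j=\tau_{2^{-j}\Omega}$. Given $\cE_j$, the pair $(4^{-j}(\tau-T_{2^j}),2^{-j}B_\tau)$ has the law of $(\tau_j,B_{\tau_j})$ with initial density $u_j/\|u_j\|_1$. Along a subsequence on which these densities tend to $u$, we may replace them by $u$ with an error tending to $0$ in total variation. Under $P_u$ we have $\tau_j\to\zeta$ in probability. So the conditional law of $(4^{-j}(\tau-T_{2^j}),2^{-j}R)$ converges to \eqref{lim}, which does not depend on $u$.

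a) By \eqref{limtail}, $\omega(2^js)/P_z(\cE_j)\to c_*s^{-p}$, locally uniformly in $s\ge1$. Both claims follow.

b) By the Burkholder--Davis--Gundy inequality, part a) and Karamata's theorem,
\[
E_z(T_{2^j}\wedge\tau)^p\le KE_z(B^*\wedge2^j)^{2p}\le K4^{jp}P_z(\cE_j).
\]
Fix a large $\Lambda$. Given $r$, choose $j$ so that $a=r/2^j\in[\Lambda,2\Lambda)$. Then $\omega(r)\sim c_*a^{-p}P_z(\cE_j)$. So for $\vp>0$ and large $r$,
\begin{equation}\label{pre}
P_z(T_{2^j}\wedge\tau>\vp r^2)\le K(\vp\Lambda)^{-p}\omega(r),
\end{equation}
with $K$ independent of $\vp$ and $\Lambda$. Up to this error, $P_z(\tau>r^2)/P_z(\cE_j)$ lies between $P_u(\zeta>a^2)-o(1)$ and $P_u(\zeta>(1-\vp)a^2)+o(1)$. Let $r\to\infty$, then $\Lambda\to\infty$, then $\vp\to0$, and use \eqref{limtail}.

c) We may assume $Eg(V)=0$. By \eqref{pre} and the Lipschitz condition, replacing $\tau$ by $\tau-T_{2^j}$ costs at most $K(\vp+(\vp\Lambda)^{-p})\omega(r)$. It therefore suffices to prove the following. Suppose $A_j\subset\{|y|>\Lambda\}$ are Borel sets and
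\[
I=\lim_j E_u[g(\tau_j/|B_{\tau_j}|^2);B_{\tau_j}\in A_j]
\]
exists along some sequence of indices. Then $|I|\le\vp(\Lambda)(\Lambda/2)^{-p}$, where
\[
\vp(\Lambda)=\sup_{s>\Lambda/2}\frac{|\int g(t/s^2)k_\alpha(t,s)\,dt|}{\int k_\alpha(t,s)\,dt}.
\]
Indeed, $\vp(\Lambda)\to0$ as $\Lambda\to\infty$ by Lemma \ref{bes} c).

Take a continuous $\vartheta$ with values in $[0,1]$ and compact support in $(\Lambda/2,\infty)$, equal to $1$ on $[\Lambda,\Lambda']$. For $\delta>0$, put
\[
G(t,x)=g(t/|x|^2)\vartheta(|x|),\qquad f_j(x)=\delta^{-1}P_x(\tau_j\le\delta,\ B_{\tau_j}\in A_j).
\]
For $N>0$, the Markov property gives
\begin{equation}\label{smooth}
E_u\int_0^{\tau_j\wedge N}G(t,B_t)f_j(B_t)\,dt=E_u\Big[\frac1\delta\int_{(\tau_j-\delta)^+}^{\tau_j}G(t,B_t)1_{\{t<N\}}dt;\ B_{\tau_j}\in A_j\Big].
\end{equation}
Since $0\le f_j\le1/\delta$, we may assume that $f_j\to f\ge0$ weak-$*$ in $L^\infty(\bb R^n)$. The left side of \eqref{smooth} then tends to $E_u\int_0^{\zeta\wedge N}Gf\,dt$. Using \eqref{smooth} with $\vartheta$ in place of $G$, and then \eqref{yor}, we get
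\[
E_u\int_0^\zeta\vartheta(|B_t|)f(B_t)\,dt\le P_u(T_{\Lambda/2}\le\zeta)=(\Lambda/2)^{-p}.
\]
So by \eqref{occ} and Fubini's theorem,
\[
\Big|E_u\int_0^\zeta G(t,B_t)f(B_t)\,dt\Big|\le\vp(\Lambda)(\Lambda/2)^{-p}.
\]
On the other hand, the limit of the right side of \eqref{smooth} differs from $I$ by at most
\[
K(\Lambda')^{-p}+E_u\Big|\frac1\delta\int_{(\zeta-\delta)^+}^{\zeta}G(t,B_t)1_{\{t<N\}}dt-G(\zeta,B_\zeta)\Big| .
\]
Now $G$ is bounded and continuous, and $0<\zeta<\infty$ $P_u$-a.s. Letting $N\to\infty$, then $\delta\to0$, then $\Lambda'\to\infty$ gives the bound on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
We have $\phi(r)=\int_0^\infty P_z(\tau>r^2w)(1+w)^{-2}dw$. By Lemma \ref{RV} b) and the theorems of Potter and Karamata,
\[
\phi(r)\sim\begin{cases}\dfrac{\pi p/2}{\sin(\pi p/2)}\,E[V^{p/2}]\,\omega(r),&p<2,\\[8pt] r^{-2}E_z(\tau\wedge r^2),&p\ge2.\end{cases}
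\]
Thus $\phi$ is regularly varying with index $-\beta$, and \eqref{V} shows that
\[
\chi(r)\sim2E[V^{-\beta/2}]\,\phi(r).
\]

Let $W=\tau/R^2$. The ratio $\phi(\sqrt\tau\,)/\phi(R)$ is at most $1+1/W$ by \eqref{phi}. For fixed $\delta\in(0,1)$, it equals $W^{-\beta/2}+o(1)$ as $R\to\infty$, uniformly on $\{W\ge\delta\}$. On $\{2^{j+1}<R\le2^{j+2}\}$ the event $\cE_j$ occurs and $\tau\ge T_{2^{j+1}}-T_{2^j}$. Hence
\[
E_z[W^{-2};R>r]\le K\sum_{2^{j+2}>r}P_z(\cE_j)\le K\omega(r).
\]
With $g(w)=(w\vee\delta)^{-\beta/2}$, we conclude that
\[
E_z\big[\,|\phi(\sqrt\tau\,)-\phi(R)g(W)|;R>r\big]\le(K\delta+o(1))\,\phi(r)\omega(r).
\]
For $A\subset\{|y|>r\}$, the function $\phi(|y|)1_A(y)$ takes values in $[0,\phi(r)]$. Applying Lemma \ref{RV} c) to its level sets, we may replace $g(W)$ by $Eg(V)$ in $E_z[\phi(R)g(W);B_\tau\in A]$, with an error $o(\phi(r)\omega(r))$ uniform in $A$. Letting $\delta\to0$ and using \eqref{basic} gives \eqref{TV}. Karamata's theorem then gives \eqref{tail}.
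\end{proof}

\begin{proof}[Proof of Proposition \ref{spiral}]
Let $c=w=\frac12$ and $d=\sqrt{1-c^2}$. Let $\Omega$ be the image under the exponential map of the strip
\[
\{(c+id)\xi+(d-ic)\eta\colon \xi\in\bb R,\ |\eta|<w/2\}.
\]
The vertical sections of the strip have length $w/c<2\pi$, so $\Omega$ is a simply connected spiral. Take $z=1$.

Let $(\xi_s,\eta_s)$ be a plane Brownian motion starting from $0$, and let $S$ be the exit time of $\eta$ from $(-w/2,w/2)$. By conformal invariance we may write
\[
R=e^{c\xi_S+d\eta_S},\qquad \tau=\int_0^Se^{2c\xi_s+2d\eta_s}ds .
\]
Put $R_0=e^{c\xi_S}$ and $\tau_0=c^2\int_0^Se^{2c\xi_s}ds$. By Brownian scaling, these are the exit radius and exit time for a wedge of opening $cw$, starting on its axis. For this wedge, $\alpha_1=p_1=p=\pi/(cw)=4\pi$. Lemmas \ref{joint} and \ref{bes} a) show that $P(R_0>r)\sim Kr^{-p}$ and
\[
E[1/\tau_0;R_0>r]\sim\frac{2p^2}{p+2}\,r^{-2}P(R_0>r).
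\]

The sign of $\eta_S$ is independent of $(R_0,\tau_0)$. Hence $\omega(r)$ is the average of $P(R_0>r_\pm)$ over $r_\pm=re^{\pm dw/2}$, and $r^p\omega(r)$ has a positive finite limit. Also $e^{-w}\le c^2\tau/\tau_0\le e^w$, so $E\tau<\infty$. By \eqref{basic},
\[
P(|Z_\tau|>r)\le2E\tau\cdot E[1/\tau;R>r]\le(c^2e^{2w}+o(1))\,\frac{4p^2}{p+2}\,E\tau\cdot r^{-2}\omega(r).
\]
Formula \eqref{tail} would require the factor $1$ in place of $c^2e^{2w}=e/4<1$.
\end{proof}

\section{Proof of Theorem \ref{gen} and Corollary \ref{cor}}

In the proof of the theorem, constants depend only on $n$ and $L$. The Burkholder--Gundy (1970) inequality states that $EF(\sqrt\tau\,)\asymp EF(B^*)$ for continuous nondecreasing $F$ with $F(0)=0$ and $F(2x)\le4F(x)$. Taking $F(x)=\min(x/r,1)^2$ gives
\begin{equation}\label{BG}
\phi(r)\asymp\psi^*(r).
\end{equation}
If $n\ge3$, Brownian motion started on $\{|x|=r\}$ reaches $\{|x|\le r/2\}$ with probability at most $\frac12$. Hence
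\begin{equation}\label{trans}
P(T_r<\tau)\le2P(R>r/2),\qquad \psi\le\psi^*\le8\psi\qquad(n\ge3).
\end{equation}

For $k\in\bb Z$, let $F_k=\Omega^c\cap\{2^k\le|y|\le2^{k+1}\}$. Let $\gamma_k$ be the number associated with $F_k$ in Lemma \ref{hit}, for $r=2^k$. Put
\[
w_k=P(T_{2^{k-1}}<\tau),\qquad g_k=\gamma_kw_k,\qquad \Psi_k=\Phi(2^k)\phi(2^k),\qquad \Sigma=\sum_k\Psi_kg_k .
\]
Since $0\in\Omega$, we have $g_k=0$ for all sufficiently negative $k$.

Let $\cN_k=\{2^{k-2}<R\le B^*<2^{k+2}\}$. Lemma \ref{hit} a), applied at time $T_{2^{k-1}}$, gives $g_k\le KP(\cN_k)$. Each path belongs to at most four of the events $\cN_k$, so
\begin{equation}\label{Sig}
\Sigma\le KE[\Phi(R)\phi(B^*)]\le KE[\Phi(R)\phi(R)].
\end{equation}
If $B_\tau\in F_k$, then $T_{2^{k-1}}<\tau=T_{F_k}$. So Lemma \ref{hit} b) and \eqref{phi} give
\begin{equation}\label{up1}
E[\phi(\sqrt\tau\,);B_\tau\in F_k,\ \tau\le4^{k+2}]\le K\phi(2^k)g_k,
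\end{equation}
and, when $n\ge3$,
\begin{equation}\label{up2}
E[\phi(\sqrt\tau\,);B_\tau\in F_k]\le K\phi(2^k)g_k,\qquad P(B_\tau\in F_k)\le Kg_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{gen} for $n\ge3$]
By \eqref{basic} and \eqref{BG}--\eqref{up2},
\[
E\,\Phi(|Z_\tau|)\le K\Sigma,\qquad \Sigma\asymp E[\Phi(R)\psi(R)].
\]
It remains to show that $\Sigma\le KE\,\Phi(|Z_\tau|)$. For $\Lambda\ge1$, let
\[
v_k=P(T_{2^{k-1}}<\tau,\ T_{2^{k-1}}\le\Lambda4^k).
\]
Lemma \ref{hit} a) gives $\gamma_kv_k\le KP(\cN_k,\ \tau\le(\Lambda+K)4^k)$. Therefore
\begin{equation}\label{fast}
\sum_k\Psi_k\gamma_kv_k\le K\Lambda\,E\,\Phi(|Z_\tau|).
\end{equation}

If $T_{2^{k-1}}>\Lambda4^k$, then $T_{2^{k-i}}-T_{2^{k-i-1}}>\Lambda2^i4^{k-i}$ for some $i\ge1$. The exit time from a ball has an exponential tail, so
\[
w_k-v_k\le K\sum_{i\ge1}e^{-\Lambda2^i/K}w_{k-i}.
\]
By \eqref{trans} and \eqref{up2},
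\[
w_{k-i}\le2P(R>2^{k-i-2})\le2w_k+K\sum_{l=k-i-2}^{k-2}g_l .
\]
Since $\gamma_k\le K$, it follows that $\gamma_kw_{k-i}\le K\sum_{l=k-i-2}^kg_l$. Also $\Psi_k\le L^{k-l}\Psi_l$ for $l\le k$. Thus for every $N$,
\[
\sum_{k\le N}\Psi_k\gamma_k(w_k-v_k)\le K\Big(\sum_{i\ge1}(i+3)L^{i+2}e^{-\Lambda2^i/K}\Big)\sum_{l\le N}\Psi_lg_l .
\]
Choose $\Lambda=\Lambda(n,L)$ so that the coefficient of the last sum is at most $\frac12$. That sum is finite, so it is at most $2\sum_k\Psi_k\gamma_kv_k$. Now let $N\to\infty$ and use \eqref{fast}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen} for $n=2$]
Write $\phi(r)=m((r,\infty))$, where $m$ is a continuous measure. For $s\ge2^{k+2}$, Lemma \ref{hit} c), applied at time $T_s$, gives
\[
P(B_\tau\in F_k,\ \sqrt\tau\le s<B^*)\le K\gamma_kP(T_s<\tau)\le Kg_k .
\]
Integrate this against $m$ over $s\ge2^{k+2}$ and add \eqref{up1}. The result is
\[
E[\phi(\sqrt\tau\,);B_\tau\in F_k]\le E[\phi(B^*);B_\tau\in F_k]+K\phi(2^k)g_k .
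\]
With \eqref{BG} and \eqref{Sig}, this proves the upper bound in b).

For the lower bound we use the theorem of Cranston and McConnell (1983). It says that if $h\ge0$ is harmonic in a plane domain $U$ of finite area $|U|$, then
\[
\int_UG_U(x,y)h(y)\,dy\le K|U|h(x),
\]
with $K$ absolute. Apply it to $h(x)=P_x(B_\tau\in A,\ B^*<s)$ in the component of $\Omega\cap\{|x|<s\}$ containing $0$. We get
\[
E[\tau;B_\tau\in A,\ B^*<s]\le Ks^2P(B_\tau\in A,\ B^*<s).
\]
By Markov's inequality,
\[
P(B_\tau\in A,\ \tau\le2Ks^2)\ge\tfrac12P(B_\tau\in A,\ B^*<s).
\]
Integrating against $m$ and using \eqref{phi} gives, for all Borel $A$,
\[
E[\phi(B^*);B_\tau\in A]\le KE[\phi(\sqrt\tau\,);B_\tau\in A].
\]
This completes the proof of b).

Finally, suppose $\Omega$ is simply connected, and scale so that $\operatorname{dist}(0,\Omega^c)=1$. Then $\Omega^c$ meets every circle $\{|y|=s\}$ with $s\ge1$. The contraction $y\mapsto|y|$ does not increase logarithmic capacity (Ransford (1995), Section 5.3), so $\gamma_k\ge1/K$ for $k\ge0$. For such $k$,
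\[
P(B_\tau\in F_k)\le w_k\le Kg_k\le KP(\cN_k)\le KP(R>2^{k-2}).
\]
Since $R\ge1$, this shows that $\psi^*\le K\psi$ and $E[\Phi(R)\phi(R)]\le K\Sigma$. Hence all three quantities in \eqref{Sig} are comparable to $E[\Phi(R)\psi(R)]$, and a) follows from b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We will use the identity
\begin{equation}\label{psi}
\psi(r)=2\int_0^1t\,\omega(rt)\,dt=r^{-2}E[R^2;R\le r]+\omega(r).
\end{equation}

a) Let $q=2p+5$ and $\Phi_r(s)=\min(s/r,1)^q$. These weights are $2^q$-doubling. If a finite measure on $(0,\infty)$ has tail $N$, the integral of $\Phi_r$ against it is $q\int_0^1t^{q-1}N(rt)\,dt$. This is $\approx\ell_p(r)$ if $N\approx\ell_p$.

Conversely, suppose the integral is $\approx\ell_p(r)$. Then $N\le K\ell_p$ for large arguments. So for small $\vp$ and large $r$ the integral is at most $N(\vp r)+K\vp\ell_p(r)$, and $N\approx\ell_p$ follows. By Theorem \ref{gen}, the condition $P(|Z_\tau|>r)\approx\ell_p(r)$ is therefore equivalent to
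\begin{equation}\label{N}
N(r):=E[\psi(R);R>r]\approx\ell_p(r).
\end{equation}

If $\omega(r)\approx r^{-p}$, then $\psi(r)\approx r^p\ell_p(r)$ by \eqref{psi}. We then get \eqref{N} by taking a large fixed $a$ in
\[
\psi(ar)(\omega(r)-\omega(ar))\le N(r)\le\psi(r)\omega(r).
\]

Now assume \eqref{N}. Since $N(r)\ge P(R'\ge R>r)\ge\frac12\omega(r)^2$, we have $\omega\le K\sqrt{\ell_p}$ for large $r$. We claim that $\psi(r)\le Kr^p\ell_p(r)$. For $p\ne2$ this follows from the first expression in \eqref{psi}. For $p=2$ it follows from the second, because
\[
\tfrac12\big(E[R^2;R\le r]\big)^2\le E[R^4\psi(R);R\le r]\le4\int_0^rs^3N(s)\,ds\le K\ln^2r .
\]
Hence $\omega(r)\ge N(r)/\psi(r)\ge r^{-p}/K$. By \eqref{psi} again, $\psi(r)\ge r^p\ell_p(r)/K$. Finally,
\[
\omega(r)\le\sum_{k\ge0}\frac{N(2^kr)}{\psi(2^{k+1}r)}\le Kr^{-p}.
\]

b) By Theorem \ref{gen}, $E|Z_\tau|^q\asymp E[R^q\psi(R)]$. With $U=R\wedge R'$ and $W=R\vee R'$,
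\[
2E[R^q\psi(R)]=E[U^q+W^{q-2}U^2],\qquad 2ER^2\cdot ER^{q-2}=E[W^2U^{q-2}+W^{q-2}U^2].
\]
For $q\ge4$ we have $U^q\le W^2U^{q-2}\le W^{q-2}U^2$, which settles this case. For $q<4$ the first identity gives the lower bound. For the upper bound, use the monotonicity of $\psi$, then \eqref{psi} and the Cauchy--Schwarz inequality:
\[
E[R^q\psi(R)]\le q\int_0^\infty r^{q-1}\psi(r)\omega(r)\,dr\le2\int_0^1t^{1-q/2}dt\cdot q\int_0^\infty r^{q-1}\omega(r)^2dr=\frac4{4-q}EU^q .
\]

c) We have $P(U>r)=\omega(r)^2$. So $EU^q$ is finite for $q<2h$ and infinite for $q>2h$. If $h<2$, part b) gives the critical exponent $2h$. If $h\ge2$, it shows that all moments of order less than $4$ are finite, and that the critical exponent is $h+2$.
\end{proof}

\end{document}
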